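# A short proof that Lorentzian (pre)length spaces are stable under Gromov–Hausdorff limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bykov, Minguzzi and Suhr proved that a Gromov–Hausdorff limit of sequenced Lorentzian (pre)length spaces is a Lorentzian (pre)length space. We give a short proof from the definitions. We take the limit of the curves as unparametrized sets. The limit set is totally ordered, and the intermediate value theorem, applied to one distance function at a time, shows that it has no gaps. It is therefore a causal curve.

## 1. Known results and what is new

Minguzzi and Suhr proved Gromov–Hausdorff (GH) stability of the prelength and length properties for bounded Lorentzian metric spaces [2, Thm. 5.18]. Bykov, Minguzzi and Suhr removed the boundedness assumption [1, Thm. 6.17]; see also the survey [3, Thm. 16]. The usual midpoint argument of metric geometry does not carry over directly, because even maximal curves may contain null segments.

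The proofs of the unbounded theorem known to me are the two in [1].

* The first reduces to the construction in [2]. The reduction uses a local characterization of (pre)length spaces through distance quotients of compact regions [1, Thm. 5.11], which needs a limit construction of its own.
* The second builds a time function on the limit space and transplants it to the approximating spaces, with an error estimate. It constructs the curve at rational times and extends it by a Cauchy-continuity lemma [1, Lemma 5.5]. It relies on the Polish property [1, Prop. 3.20], which is proved using distance quotients and the bounded theory.

**What is new** is a simpler proof of the full theorem, in both the prelength and the length case. Both earlier proofs construct compatible parametrizations before passing to the limit. We show that this is unnecessary. The approximate time functions, their error estimates, the extension from rational times, the quotient spaces and the bounded theory all drop out. No result of [1] or [2] is assumed. Beyond elementary topology we use only the Arzelà–Ascoli theorem for real-valued functions, once.

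**Credit for ideas.** Treating causal curves as compact connected chains, and taking their limits as sets, goes back to Sorkin and Woolgar [4], who work in a fixed spacetime. In our setting the approximating sets need be neither connected nor totally ordered, and Steps 2 and 3 below recover these properties in the limit. Metrics that are additive along an order are classical (Carruth [5]). We construct one directly, using weighted sums of distance functions and a Kuratowski-type map as in [2]. The compactness argument in the Lemma and estimate (4) follow [1]. The extraction in Step 1 is a standard proof of Blaschke's selection theorem.

## 2. Definitions and statement

The definitions are those of [1]. Given $d:X\times X\to[0,\infty)$, write $u\ll v$ if $d(u,v)>0$, and let $I(p,q)=\{u: p\ll u\ll q\}$. We call the functions
$$d(z,\cdot)\quad\text{and}\quad -d(\cdot,z)\qquad (z\in X)$$
the *coordinates* of $X$. The pair $(X,d)$ is a *Lorentzian metric space* if:

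* **(L1)** $d(u,w)\ge d(u,v)+d(v,w)$ whenever $u\ll v\ll w$.
* **(L2)** $X$ has a topology in which $d$ is continuous and $\{d\ge\varepsilon\}\cap\big(\overline{I(p,q)}\times\overline{I(p,q)}\big)$ is compact for all $p,q\in X$ and $\varepsilon>0$.
* **(L3)** The coordinates separate points.

Fix a topology as in (L2). It is Hausdorff by (L3). By (L1), the relation $\ll$ is transitive and $d(u,u)=0$.

The *causal order* is defined by
$$u\le v\iff f(u)\le f(v)\ \text{ for every coordinate } f.$$
It is a partial order by (L3). Write $u<v$ if $u\le v$ and $u\ne v$. A *chain* is a totally ordered subset.

An *isocausal curve* is a continuous, strictly increasing map from a compact interval to $X$. It is *maximal* if $d(u,w)=d(u,v)+d(v,w)$ for all points $u<v<w$ on it. The space is a *prelength space* if every pair $x\ll y$ is joined by an isocausal curve. It is a *length space* if the curve can always be chosen maximal.

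A *sequenced* space is a Lorentzian metric space with a sequence $(p^k)$ such that $X=\bigcup_{i,j}I(p^i,p^j)$. Put
$$X(m,\varepsilon)=\{u:\ d(p^i,u)\ge\varepsilon\text{ and }d(u,p^j)\ge\varepsilon\text{ for some }i,j\le m\}.$$
Sequenced spaces $(X_n,d_n,(p_n^k))$ *GH-converge* to a sequenced space $(X,d,(p^k))$ if, for every $m$ and $\varepsilon>0$ and all sufficiently large $n$, there is an *$(m,\varepsilon)$ quasi-correspondence*. This is a relation $R\subset X_n\times X$ such that:

* **(Q1)** $|d_n(a,b)-d(u,v)|<\varepsilon$ whenever $(a,u),(b,v)\in R$.
* **(Q2)** $(p_n^k,p^k)\in R$ for $k\le m$.
* **(Q3)** The projections of $R$ contain $X_n(m,\varepsilon)$ and $X(m,\varepsilon)$, respectively.

The definition in [1] asks slightly more of $R$, such as compactness. We use only (Q1)–(Q3).

**Theorem.** *Let sequenced Lorentzian metric spaces $X_n$ GH-converge to a sequenced Lorentzian metric space $X$. If all $X_n$ are prelength spaces, so is $X$. If all $X_n$ are length spaces, so is $X$.*

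## 3. An additive metric on diamonds

**Lemma.** *Let $X$ be a sequenced space and $p\ll q$. Then $K=\overline{I(p,q)}$ is compact, and its topology is induced by a metric $\rho$ such that*
$$\rho(u,w)=\rho(u,v)+\rho(v,w)\qquad\text{whenever } u\le v\le w \text{ in } K. \tag{1}$$

*Proof.* Since $X$ is sequenced, we can choose $r,s$ with $q\ll r\ll s$. For $u\in I(p,q)$, both $u$ and $r$ lie in $I(p,s)$, and $d(u,r)\ge d(q,r)>0$. So $I(p,q)$ lies in the first projection of one of the compact sets in (L2). As $X$ is Hausdorff, $K$ is compact. Applied to the diamonds $I(p^i,p^j)$, this also shows that $X$ is $\sigma$-compact.

Since $d$ is continuous and $K$ is compact, the maps $z\mapsto d(z,\cdot)|_K$ and $z\mapsto-d(\cdot,z)|_K$ are continuous from $X$ to $(C(K),\|\cdot\|_\infty)$. The restrictions of the coordinates to $K$ thus form a $\sigma$-compact, hence separable, metric space. A dense sequence $(g_k)$ of them still separates the points of $K$. Therefore
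$$\rho(u,v)=\sum_{k\ge1}\frac{|g_k(u)-g_k(v)|}{2^k(1+\|g_k\|_\infty)}$$
is a continuous metric on $K$. It induces the topology because $K$ is compact. It satisfies (1) because every $g_k$ is nondecreasing for the causal order. ∎

## 4. Proof of the Theorem

Passing to a subsequence and relabelling, we may assume that there are $(n,1/n)$ quasi-correspondences $R_n\subset X_n\times X$. Further subsequences will keep their indices. Call $a\in X_n$ and $u\in X$ *partners* if $(a,u)\in R_n$. For points $a_n\in X_n$, write $a_n\to u$ if they have partners converging to $u$ in $X$.

Every $z\in X$ lies in $X(n,1/n)$ for large $n$, so by (Q3) we can fix partners $z_n$ of $z$ for large $n$. In particular $z_n\to z$. For a coordinate $f=d(z,\cdot)$ or $f=-d(\cdot,z)$, let $f_n=d_n(z_n,\cdot)$ or $f_n=-d_n(\cdot,z_n)$, respectively.

Suppose that $a_n\to u$ and $b_n\to v$, possibly along a subsequence. By (Q1) and the continuity of $d$,
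$$d_n(a_n,b_n)\to d(u,v),\qquad f_n(a_n)\to f(u)\ \text{ for every coordinate } f. \tag{2}$$
Since coordinates define the causal order, it follows that
$$a_n\le b_n\text{ for infinitely many }n\quad\Longrightarrow\quad u\le v. \tag{3}$$

Fix $x\ll y$ in $X$, and choose $i,j$ with $p^i\ll x$ and $y\ll p^j$. Let $K=\overline{I(p^i,p^j)}$, with the metric $\rho$ of the Lemma. Consider only $n\ge i,j$ so large that $x_n,y_n$ are defined and
$$2/n<\min\{d(p^i,x),\,d(x,y),\,d(y,p^j)\}.$$
Then $x_n\ll y_n$ by (Q1). Let $S_n\subset X_n$ be the image of an isocausal curve from $x_n$ to $y_n$, chosen maximal in the length case. It is a connected chain with least element $x_n$ and greatest element $y_n$.

**Step 1: the limit set.** For $a\in S_n$, the definition of the causal order, (Q1) and (Q2) give
$$d_n(p_n^i,a)\ge d_n(p_n^i,x_n)>\tfrac1n,\qquad d_n(a,p_n^j)\ge d_n(y_n,p_n^j)>\tfrac1n. \tag{4}$$
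So $a$ has a partner by (Q3), and all its partners lie in $I(p^i,p^j)$ by (Q1) and (Q2). Let $\Gamma_n\subset K$ be the set of all partners of points of $S_n$. It contains $x$ and $y$.

The functions $\rho(\cdot,\Gamma_n)$ on $K$ are uniformly bounded and $1$-Lipschitz. By Arzelà–Ascoli we may assume that they converge uniformly to a function $h$. The set $\Gamma=h^{-1}(0)$ is compact, contains $x$ and $y$, and has two properties:

* **(A)** For every $u\in\Gamma$ there are $a_n\in S_n$ with $a_n\to u$.
* **(B)** Every sequence $a_n\in S_n$ has a subsequence converging to a point of $\Gamma$.

Property (A) holds because $\rho(u,\Gamma_n)\to0$. For (B), choose partners $u_n\in\Gamma_n$ of $a_n$, and a subsequence along which $u_n\to u\in K$. Along it $\rho(u,\Gamma_n)\to0$, so $h(u)=0$.

**Step 2: $\Gamma$ is a chain with least element $x$ and greatest element $y$.** Let $u,v\in\Gamma$. By (A), take $a_n,b_n\in S_n$ with $a_n\to u$ and $b_n\to v$. Exchanging $u$ and $v$ if necessary, we have $x_n\le a_n\le b_n\le y_n$ for infinitely many $n$. By (3), $x\le u\le v\le y$.

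**Step 3: if $u<v$ in $\Gamma$, then $u<w<v$ for some $w\in\Gamma$.** Choose a coordinate $f$ and a number $t$ with $f(u)<t<f(v)$. Take $a_n,b_n\in S_n$ with $a_n\to u$ and $b_n\to v$. By (2), for large $n$,
$$f_n(a_n)<t<f_n(b_n).$$
Since $f_n$ is continuous and $S_n$ is connected, there is $c_n\in S_n$ with $f_n(c_n)=t$. By (B), a subsequence of $(c_n)$ converges to some $w\in\Gamma$, and $f(w)=t$ by (2). This rules out both $w\le u$ and $v\le w$. As $\Gamma$ is a chain, $u<w<v$.

**Step 4: $\Gamma$ is the image of an isocausal curve from $x$ to $y$.** Put $\tau=\rho(x,\cdot)|_\Gamma$ and $L=\rho(x,y)>0$. By (1) and Step 2,
$$\tau(v)-\tau(u)=\rho(u,v)\qquad\text{for } u\le v\text{ in }\Gamma.$$
Thus $\tau$ is a strictly increasing isometry of the chain $\Gamma$ onto a compact subset of $[0,L]$ containing $0$ and $L$. If this subset omitted some $t\in[0,L]$, its nearest points on the two sides of $t$ would contradict Step 3. Hence $\tau(\Gamma)=[0,L]$, and $\tau^{-1}$ is an isocausal curve from $x$ to $y$. This proves the prelength case.

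**Step 5: in the length case this curve is maximal.** Let $u<v<w$ in $\Gamma$, and take $a_n,b_n,c_n\in S_n$ converging to $u,v,w$, respectively. By (3), each of $b_n\le a_n$ and $c_n\le b_n$ holds only finitely often. So $a_n<b_n<c_n$ for large $n$, and maximality of the curve in $X_n$ gives
$$d_n(a_n,c_n)=d_n(a_n,b_n)+d_n(b_n,c_n).$$
By (2), $d(u,w)=d(u,v)+d(v,w)$. ∎

## 5. Remarks

**Hypotheses on the approximating spaces.** The Lemma is applied only to $X$. Neither the reverse triangle inequality nor the compactness condition in (L2) is used for the spaces $X_n$.

**The compact case.** Let $X$ be a compact Lorentzian metric space, for instance a bounded one containing its spacelike boundary [2, Cor. 1.7]. Let $X_n$ be (pre)length spaces. Suppose there are relations $R_n\subset X_n\times X$ that project onto both factors and satisfy (Q1) with errors tending to $0$. The same proof shows that $X$ is a (pre)length space. Take $K=X$. The second paragraph of the Lemma's proof supplies $\rho$, and (4) is not needed because every point has a partner. The rest is unchanged.
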